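\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\begin{document}

\title{The transition temperature of dilute Bose mixtures and spinor gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, within the classical field theory that governs the leading shift, that every stable contact interaction raises the condensation temperature of a uniform Bose gas by an amount at least linear in the scattering lengths. The number of components, their masses, and the form of the couplings are arbitrary, and weak forces among three or more particles are allowed. The bound is uniform in the ultraviolet cutoff and assumes nothing about the order of the transition. It follows from an expansion of the self-energy whose remainder we control, with no logarithmic loss, down to the edge of the critical region.
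\end{abstract}

\maketitle

How weak interactions move the condensation temperature $T_c$ of a uniform Bose gas of density $n$ is a nonperturbative question. Baym, Blaizot, Holzmann, Lalo\"e, and Vautherin \cite{baym} reduced it to a classical field theory, argued that $\Delta T_c/T_c=c_1an^{1/3}$, with $a$ the scattering length, and estimated $c_1\simeq2.9$. They left open a proof that the shift is positive. Simulations have since given $c_1=1.32\pm0.02$ and $1.29\pm0.05$ \cite{MC}, the second order terms are known \cite{second}, and the $O(N)$ symmetric theory has been studied at large $N$ and numerically \cite{ON}. General mixtures and spinor gases lack this symmetry, and their transitions can be first order \cite{spinor}.

Much less has been proved. For the quantum Hamiltonian the best bound is from above, with leading term $3.52\,(an^{1/3})^{1/2}$ \cite{upper}. Condensation has recently been established at low temperature, without information on the shift \cite{openai}, and a positive linear shift has been derived within Bogoliubov's variational approximation \cite{NRS}. In the classical theory, the infrared bound of Fr\"ohlich, Simon, and Spencer \cite{FSS} implies $\Delta T_c\ge0$ but gives no magnitude. The skeleton inequalities of Brydges, Fr\"ohlich, and Sokal \cite{BFS} control the perturbation series, but rest on correlation inequalities for one or two real components. Here we prove in the classical theory that $\Delta T_c/T_c\ge{\rm const}\times an^{1/3}$, with a positive constant, for any number of components and any stable contact interaction. We use only the infrared bound and integration by parts.

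We consider species $\psi_s$ of masses $m_s$, with all two-body couplings proportional to one length $a$. We retain the zero Matsubara frequency, as in Ref.~\cite{baym}, and place the field on a periodic cubic lattice with spacing $b$ and $L^3$ sites, $L$ even. With $\hbar=k_B=1$ and $\psi_s=(m_sT/b)^{1/2}(\phi_{2s-1}+i\phi_{2s})$, the field $\phi\in\mathbb R^N$ has weight $e^{-S}$, where
\begin{align}
S&=\tfrac12\sum_{\langle xy\rangle}|\phi(x)-\phi(y)|^2+\sum_xV(\phi(x)),\nonumber\\
V&=\tfrac12\phi\cdot r\phi+gW(\phi)+g^2P(\phi).
\label{action}
\end{align}
Here $g=16\pi^2ab/\lambda^2$, with $\lambda=(2\pi/mT)^{1/2}$ for a reference mass $m$. The symmetric matrix $r$, which contains the chemical potentials, is arbitrary. The quartic form
\[
W=\tfrac1{24}W_{\alpha\beta\gamma\delta}\,\phi_\alpha\phi_\beta\phi_\gamma\phi_\delta
\]
has symmetric coefficients, and we require only stability, $W>0$ for $\phi\ne0$. For a single species $W=|\phi|^4/4$. Forces among more particles enter through $P$, an even polynomial with $\phi\cdot\nabla P\ge-{\rm const}\,(1+|\phi|^4)$.

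We now use lattice units, and write $\int_k=L^{-3}\sum_{k\ne0}$ and $\epsilon(k)=2\sum_i(1-\cos k_i)$. Let $G(k)$ be the Fourier transform of the matrix $\langle\phi(x)\phi(0)^T\rangle$; it is real and symmetric. Matrix inequalities are meant as quadratic forms. The one external result we need is Gaussian domination \cite{FSS}: for any on-site potential, and any $f$ with $\sum_xf(x)=0$,
\begin{equation}
\big\langle e^{\sum_x f\cdot\phi}\big\rangle\le\exp\Big(\tfrac12\int_k|\hat f(k)|^2/\epsilon(k)\Big).
\label{GD}
\end{equation}
In particular $D(k)\equiv1-\epsilon(k)G(k)\ge0$. With $\bar\phi=L^{-3}\sum_x\phi(x)$, we define the condensate density by
\begin{equation}
\rho_0=\sup_p\,\limsup_{L\to\infty}\,\langle|\bar\phi|^p\rangle^{2/p}.
\end{equation}
This definition allows for phase coexistence, and $\rho_0=0$ exactly when $\langle|\bar\phi|^2\rangle\to0$ \cite{moments}.

Our result is the following. {\it There are positive constants $c_0$, $B$, and $g_0$, depending only on $N$, $W$, and $P$, such that if $0<g\le g_0$ and $\rho_0\le g$, then for all large $L$
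\begin{equation}
\int_{K/4\le|k|\le K}\Big(\frac1{\epsilon(k)}-G(k)\Big)\ge c_0\,\frac{g^2}{K}\ln\frac Kg
\label{shell}
\end{equation}
for every $K=2^{-j}$ between $Bg$ and $1$, and
\begin{equation}
\int_kG(k)\le\int_k\frac1{\epsilon(k)}-c_0\,g .
\label{main}
\end{equation}}%
Since $D\ge0$, Eq.~(\ref{main}) follows from Eq.~(\ref{shell}) at the smallest allowed $K$, after decreasing $c_0$. Now $\int_k1/\epsilon$ tends to the saturation density $\rho_*$ of an ideal real field. If $\rho_\alpha=\limsup\langle\phi_\alpha(x)^2\rangle$ is the density of any one component, Eq.~(\ref{main}) therefore gives, for every $r$,
\begin{equation}
\rho_0\ge\min\{g,\ \rho_\alpha-\rho_*+c_0g\}.
\label{cond}
\end{equation}
A condensate is thus present before any component reaches ideal saturation.

The difficulty is that Eq.~(\ref{shell}) is needed at $K\sim g$, on the edge of the critical region. Expansions about the mean field contain the ultraviolet logarithm $\ln(1/g)$, and one such factor in the remainder would spoil the linear law. We therefore remove momentum shells one at a time and carry a running mass, in the spirit of the renormalization group \cite{RG}. The effective action is never constructed. We bound only the conditional average of the force, using Eq.~(\ref{GD}) to control large fields.

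Below, $K,Q,q$ are powers of two, and $\kappa$ is the one with $g\le\kappa<2g$. The sign $\lesssim$ and the constants $c>0$ depend only on $N$, $W$, and $P$. Fix a smooth nonincreasing function $\chi$, equal to 1 on $[0,1]$ and to 0 beyond 2. Let $\chi_K(k)=\chi(|k|/K)$ for $K\le1$ and $\chi_K=1$ for $K\ge2$. We write $\phi_K=\chi_K\phi$ for the filtered field, and $\eta_Q=\phi_{2Q}-\phi_Q$ for a shell. Sums over shells stop at $Q=1$.

Let $\|X\|_p=\langle|X|^p\rangle^{1/p}$, with $p\ge2$. Equation (\ref{GD}) bounds the nonzero modes, and the hypothesis $\rho_0\le g$ bounds $\bar\phi$, so that
\begin{equation}
\|\phi_K(x)\|_p\lesssim(pK)^{1/2},\qquad K\ge\kappa.
\label{apriori}
\end{equation}
For given $g$ only finitely many $p$ will occur, and we take $L$ large enough for all of them. Call a function $K$-soft if it depends only on the modes with $|k|\le2K$; for $K\ge2$ all functions are $K$-soft. Define
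\[
\|X\|_{K,p}=\sup\big\{|\langle AX\rangle|:\ A\ K\text{-soft},\ \|A\|_{p/(p-1)}\le1\big\}.
\]
This is the $p$-norm of the conditional average of $X$ given the soft modes, and it is at most $\|X\|_p$.

We expand about the propagator $\Gamma=(\epsilon+M)^{-1}$, with $\Gamma(0)\equiv0$ and a matrix $M\ge0$ to be chosen. We refer to components of the filtered fields as legs. The contraction of legs at $x$ and $y$ with filters $f_1,f_2$ is $\int_kf_1f_2\Gamma e^{ik(x-y)}$, and colons denote Wick ordering with these contractions, a purely algebraic operation. For legs with cutoffs between $\kappa$ and $Q$ a contraction is $\lesssim Q$. By Eq.~(\ref{apriori}), a Wick product of $n$ such legs has $p$-norm $\lesssim(pQ)^{n/2}$.

The shell propagator $C_Q=(\chi_{2Q}-\chi_Q)\Gamma$ has $j$th momentum derivatives $\lesssim Q^{-2-j}$, uniformly in $M$. Its kernel therefore obeys
\begin{equation}
\sum_x|C_Q(x)|\,(1+Q|x|)\lesssim Q^{-2}.
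\label{kernel}
\end{equation}
Similarly the kernel of $\chi_K$ has absolute sum $\lesssim1$.

Introduce the force $F=\nabla V(\phi)-M\phi$. The derivative of $S$ in the direction $C_Q(\cdot-x)$ is $\eta_Q(x)+(C_QF)(x)$. Acting on a Wick product $\wick{Y}$, the same derivative contracts $\eta_Q(x)$ with each leg in turn, which gives the difference between $\eta_Q(x)\wick{Y}$ and $\wick{\eta_Q(x)Y}$. It annihilates any $K$-soft $A$ with $2K\le Q$. For such $A$, integration by parts yields the exact identity
\begin{equation}
\langle A\,\wick{\eta_Q(x)Y}\rangle=-\langle A\,\wick{Y}\,(C_QF)(x)\rangle .
\label{ibp}
\end{equation}
Note that $C_Q=C_Q\chi_{4Q}$. If $Y$ has $n-1$ legs with cutoffs at most $2Q$, then $A\wick{Y}$ is $4Q$-soft. H\"older's inequality, with exponent $p(p+1)$ on $\wick{Y}$, gives for any translation covariant field $X$
\begin{equation}
\|\wick{Y}\,C_QX\|_{K,p}\lesssim p^{n}Q^{(n-5)/2}\|X\|_{4Q,p+1}.
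\label{holder}
\end{equation}

Set $u_K(p)=\|\chi_KF\|_{K,p}$, and let $Y$ be a product of $n$ legs with cutoffs between $2K$ and $Q$. Lower these cutoffs to $2K$, one leg and one octave at a time, always starting from the highest. Each step produces a term of the form (\ref{ibp}), and hence
\begin{equation}
\|\wick{Y}\|_{K,p}\lesssim p^n\Big[K^{n/2}+\!\!\sum_{2K\le q<Q}\!\!q^{(n-5)/2}u_{4q}(p+1)\Big].
\label{lower}
\end{equation}

We next define the running mass. Wick ordering the force gives
\[
F=(r_H-M)\phi+gO_2+g^2Z,\qquad O_K=\wick{\nabla W(\phi_K)} .
\]
The Hartree mass $r_H=r+O(g)$ is symmetric and continuous in $M$. The term $Z$ is a sum of Wick monomials of degree at least three, with bounded coefficients. In a basis that diagonalizes $M$, let $\Gamma^Q_\beta(x)$ be the kernel of $\chi_Q\Gamma_{\beta\beta}$. The two-loop self-energy of a shell is
\begin{align}
s_{Q,\alpha\alpha'}(x)=\tfrac16\sum_{\beta\gamma\delta}&W_{\alpha\beta\gamma\delta}W_{\alpha'\beta\gamma\delta}\nonumber\\
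\times&\big[\Gamma^{2Q}_\beta\Gamma^{2Q}_\gamma\Gamma^{2Q}_\delta-\Gamma^Q_\beta\Gamma^Q_\gamma\Gamma^Q_\delta\big](x).
\label{sunset}
\end{align}
The bracket telescopes into three terms, each with one factor $C_Q$ and two contractions. Thus $\sum_x|s_Q(x)|(1+Q|x|)\lesssim1$.

Let $\sigma_Q=\sum_xs_Q(x)$. Summed over $x$, the bracket becomes
\begin{equation}
I_{\beta\gamma\delta}=\int_{k_1}\!\int_{k_2}\Big[\prod_i\chi_{2Q}(k_i)-\prod_i\chi_Q(k_i)\Big]\Gamma_\beta\Gamma_\gamma\Gamma_\delta,
\label{I}
\end{equation}
where the three propagators carry $k_1$, $k_2$, and $k_3=-k_1-k_2$. The integrand is nonnegative, so $0\le\sigma_Q\lesssim1$. Moreover $I_{\beta\gamma\delta}\ge c$ if $Q\le1/2$ and the three eigenvalues of $M$ are at most $Q^2$. Indeed, near $|k_1|=2Q$, $k_2=-k_1/2$, the bracket exceeds $1/2$ on a set of measure of order $Q^6$, on which each propagator is at least $c/Q^2$. The running mass is
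\begin{equation}
\mu_K=r_H-M-g^2\sum_{Q\ge2K}\sigma_Q .
\end{equation}

We now choose $M$. The matrix $J(M)=r_H-g^2\sum_{Q\ge2\kappa}\sigma_Q$ is a bounded continuous function of $M\ge0$. Write $J=J_+-J_-$ for its decomposition into positive and negative parts. By Brouwer's theorem the equation $M=J_+(M)$ has a solution, and we fix one. Then
\begin{equation}
\mu_K=-J_-+g^2\sum_{2\kappa\le Q\le K}\sigma_Q,\qquad MJ_-=0 .
\label{mu}
\end{equation}
With $\nu=\|J_-\|$ and $\ell_K=1+\ln(K/\kappa)$, we have $\|\mu_K\|\lesssim\nu+g^2\ell_K$. Note also that $g\ell_K\lesssim K$.

The central estimate concerns the remainder
\begin{align}
R_K&\equiv\chi_K\big(F-\mu_K\phi-gO_{2K}\big)\label{R}\\
&=g^2\chi_KZ+g\sum_{Q\ge2K}\chi_K\big(O_{2Q}-O_Q+g\sigma_Q\phi\big).\nonumber
\end{align}
We claim that $e_K(p)\equiv\|R_K\|_{K,p}$ satisfies, for all $K\ge\kappa$,
\begin{equation}
e_K(2)\lesssim b_K\equiv g^2K^{1/2}+g\nu K^{-1/2}.
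\label{claim}
\end{equation}
To prove this, we first note from the definition (\ref{R}) that
\begin{equation}
u_K(p)\lesssim p^{3/2}\big(\|\mu_K\|K^{1/2}+gK^{3/2}\big)+e_K(p).
\label{u}
\end{equation}
By the symmetry of $W$, we have $O_{2Q}-O_Q=\wick{H_Q\eta_Q}$, where
\[
H_{Q,\alpha\beta}=\tfrac16W_{\alpha\beta\gamma\delta}\big(\phi_{2Q}\phi_{2Q}+\phi_{2Q}\phi_Q+\phi_Q\phi_Q\big)_{\gamma\delta}.
\]
Against $K$-soft functions, Eqs.~(\ref{ibp}) and (\ref{R}) let us replace $O_{2Q}-O_Q$ by
\begin{equation}
-\wick{H_Q}\;C_Q\big(R_{4Q}+\mu_{4Q}\phi_{4Q}+gO_{8Q}\big).
\label{three}
\end{equation}
We suppress fixed powers of $p$ for the moment. By Eq.~(\ref{holder}), the first two terms have norms $\lesssim Q^{-1}e_{4Q}(p+1)$ and $\lesssim\|\mu_{4Q}\|Q^{-1/2}$.

In the third term of Eq.~(\ref{three}) we expand the product by Wick's theorem. The terms with no contraction have five legs and a kernel of absolute sum $\lesssim Q^{-2}$. Those with one contraction have three legs and a kernel of absolute sum $\lesssim Q^{-1}$. By Eq.~(\ref{lower}), these two groups have norm
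\[
\lesssim g\Big[\frac{K^{3/2}}Q+\sum_{2K\le q\le4Q}\frac{u_{4q}(p+1)}{Qq}\Big].
\]
The terms with two contractions add up to exactly $-g\,s_Q*\phi_{8Q}$. After filtering with $\chi_K$, they combine with $g\sigma_Q\phi$ in Eq.~(\ref{R}) into a linear function of $\phi$. Its multiplier, $g\chi_K(k)[\hat s_Q(0)-\hat s_Q(k)]$, vanishes at $k=0$ and is $\lesssim gK/Q$. By Eq.~(\ref{GD}) its norm is $\lesssim gK^{3/2}/Q$. Finally, Eq.~(\ref{lower}) gives
\[
\|Z\|_{K,p}\lesssim K^{3/2}+\sum_{q\ge2K}q^{-1}u_{4q}(p+1).
\]

We sum over $Q$. The terms containing $u$ contribute $\lesssim g^2\sum_qq^{-2}u_{4q}(p+1)$ to $e_K(p)$, and we insert Eq.~(\ref{u}) there. Using $g\le q$ and the bound on $\|\mu_{4Q}\|$, we find, for some fixed exponent $t$,
\begin{equation}
e_K(p)\lesssim p^t\Big[b_K+\sum_{Q\ge2K}\frac gQ\,e_{4Q}(p+1)\Big].
\label{rec}
\end{equation}
Let $y_j(p)$ be the largest value of $e_K(p)/b_K$ over $K\ge2^j\kappa$. Since $b_{4Q}/b_K\le2(Q/K)^{1/2}$, Eq.~(\ref{rec}) implies
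\[
y_j(p)\le c_2\,p^t\big[1+2^{-j}y_{j+1}(p+1)\big],
\]
with $c_2\lesssim1$. The last term is absent once $2^j\kappa\ge1$. Iteration gives
\[
y_0(2)\le\sum_{n\ge0}c_2^{n+1}\,[(n+2)!]^t\,2^{-n(n-1)/2}.
\]
The series converges, and its sum does not depend on the number of shells. This proves Eq.~(\ref{claim}), with no ultraviolet logarithm.

We turn now to the Green's function. For $4\kappa\le K\le1$ let $h=\chi_{K/2}-\chi_{K/4}$, which is supported in $K/4\le|k|\le K$ and obeys $0\le h\le1$ and $h\chi_K=h$. Set $\bar G=\int_khG$ and $\bar D=\int_khD$. The Dyson--Schwinger equation reads $\bar D=M\bar G+\langle F\,(h\phi)^T\rangle$, with both fields at the same site. Since $h\phi$ is $K$-soft, Eqs.~(\ref{R}) and (\ref{claim}) give
\begin{equation}
\bar D=(M+\mu_K)\bar G+g\langle O_{2K}(h\phi)^T\rangle+O(g^2K+g\nu).
\label{DS}
\end{equation}
We have $\|\bar G\|\lesssim K$. Integrating $1/\epsilon=G+D/\epsilon$ against $h$, we also have, for every unit vector $v$,
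\begin{equation}
v\cdot\bar Gv+K^{-2}\,v\cdot\bar Dv\ge cK .
\label{sum}
\end{equation}

These relations force $\nu\lesssim g^2$. To start, integration by parts along constant shifts shows that $\langle\nabla^2V\rangle$ equals $L^{-3}$ times the covariance matrix of $\sum_x\nabla V$, and so is nonnegative. With Eq.~(\ref{apriori}) this gives $r\ge-O(g)$, and hence $\nu\lesssim g$. Suppose $\nu>0$, and let $v$ be a unit vector with $J_-v=\nu v$, so that $Mv=0$. Take the smallest $K\ge\max(\sqrt\nu,4\kappa)$; it is at most 1 for small $g$. H\"older's inequality bounds $\langle O_{2K}(h\phi)^T\rangle$ by $O(K^2)$. Equations (\ref{mu}) and (\ref{DS}) then give
\[
v\cdot\bar Dv+\nu\,v\cdot\bar Gv\lesssim gK^2 .
\]
Since $\nu\le K^2$, the left side is at least $c\nu K$, by Eq.~(\ref{sum}). Thus $\nu\lesssim gK\lesssim g(\sqrt\nu+g)$, and so $\nu\lesssim g^2$. It follows that, at all scales $K\ge\kappa$,
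\[
\|\mu_K\|\lesssim g^2\ell_K,\quad e_K(2)\lesssim g^2K^{1/2},\quad u_K(2)\lesssim gK^{3/2}.
\]

We can now sharpen the estimate of the second term in Eq.~(\ref{DS}). In the average of a Wick product of $n$ legs with cutoffs at most $Q$, lower all cutoffs to $\kappa$, using Eq.~(\ref{ibp}) with $A=1$. The shell $q$ contributes $\lesssim q^{(n-5)/2}u_{4q}(2)\lesssim gq^{n/2-1}$, and the final term is $\lesssim g^{n/2}$. The average is therefore $\lesssim gQ$ for four legs and $\lesssim g\ell_Q$ for two. By Wick's theorem, $O_Q(x)\phi_{Q'}(y)$ is a sum of products with four legs and of products with two legs multiplied by a contraction. Hence
\[
|\langle O_Q(x)\phi_{Q'}(y)^T\rangle|\lesssim gQ\ell_Q,\qquad\kappa\le Q'\le Q .
\]

With this bound we repeat the estimate for two legs. The shell $q$ contributes $-\langle(C_qF)(x)\phi_{q'}(y)^T\rangle$, with $q'\le2q$. We substitute $C_qF=C_q(R_{4q}+\mu_{4q}\phi_{4q}+gO_{8q})$, and each of the three terms is $\lesssim g^2\ell_q/q$. The sum over $q\ge\kappa$ is $\lesssim g$, which removes the factor $\ell_Q$ from both bounds. As $h\phi=\phi_{K/2}-\phi_{K/4}$, Eq.~(\ref{DS}) becomes
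\begin{equation}
\bar D=(M+\mu_K)\bar G+O(g^2K).
\label{DS2}
\end{equation}

It remains to show that the positive two-loop logarithm in $\mu_K$ outweighs this error. Let $\Pi$ project on the eigenvectors of $M$ with eigenvalue at most $gK$, and let $v$ be a unit vector. Fix a small constant $\theta>0$. If $|(1-\Pi)v|>\theta$, then $v\cdot Mv\ge\theta^2gK\ge cg^2\ell_K$. Otherwise set $w=\Pi v/|\Pi v|$. For $(gK)^{1/2}\le Q\le K/2$, the lower bound on Eq.~(\ref{I}) and the Schwarz inequality give
\[
v\cdot\sigma_Qv\ge c\,\big(W_{\alpha\beta\gamma\delta}\,v_\alpha w_\beta w_\gamma w_\delta\big)^2\ge c'>0 .
\]
The last step holds because the quantity in parentheses is $24W(w)+O(\theta)$, and $W$ is stable. For $K/g$ large there are at least $c\ell_K$ such shells. Since $M$ and all $\sigma_Q$ are nonnegative, and $\nu\lesssim g^2$, both cases lead to
\begin{equation}
M+\mu_K\ge cg^2\ell_K\qquad\text{for }K\ge Bg,
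\end{equation}
provided $B$ is large enough.

Let $v$ now be a unit eigenvector for the lowest eigenvalue $d\ge0$ of $\bar D$. Applying Eq.~(\ref{DS2}) to $v$ and inverting $M+\mu_K$, we obtain $|\bar Gv|\lesssim d/(g^2\ell_K)+K/\ell_K$. Equation (\ref{sum}) then gives
\[
K\lesssim\frac d{g^2\ell_K}+\frac K{\ell_K}+\frac d{K^2}.
\]
For large $B$ the middle term can be absorbed on the left. The last term is bounded by a constant times the first, so $d\ge cg^2K\ell_K$. Because $\epsilon\le K^2$ on the support of $h$, the left side of Eq.~(\ref{shell}) is at least $\bar D/K^2$. This proves Eq.~(\ref{shell}), and with it Eqs.~(\ref{main}) and (\ref{cond}).

To express the result as a temperature shift, we restore units. The classical density of species $s$ is $(m_sT/b)\langle\phi_{2s-1}^2+\phi_{2s}^2\rangle$. By Eq.~(\ref{main}), in the absence of a condensate every species lies below its ideal saturation density $n_s^0(T)$ by
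\begin{equation}
n_s^0(T)-n_s\ge64\pi^3c_0\,\frac{m_s}m\,\frac a{\lambda^4}.
\label{dens}
\end{equation}
The lattice spacing has dropped out, so the bound survives the continuum limit $b\to0$. Let $T_c^0$ be the ideal transition temperature of the first species to saturate, and $n$ its density. Since $n_s^0\propto T^{3/2}$, to leading order in $a$
\begin{equation}
\frac{T_c-T_c^0}{T_c^0}\ge c_*\,an^{1/3},\qquad c_*>0,
\label{final}
\end{equation}
where $c_*$ depends only on the number of species and on the ratios of their masses and couplings. Likewise, by Eq.~(\ref{cond}), the condensate fraction at $T_c^0$ is at least of order $an^{1/3}$.

Equations (\ref{shell})--(\ref{cond}) are theorems about the classical action (\ref{action}). Their application to the quantum gas rests on the reduction to zero Matsubara frequency \cite{baym,second}, whose corrections are of order $a^2\ln a$; we use that reduction and do not prove it. We also prove neither a matching upper bound nor that the ratio of the shift to $a$ converges. The constant $c_0$ is not evaluated, and the value of $c_1$ must still come from simulation. For one species, Ref.~\cite{MC} indicates that the linear order in Eq.~(\ref{final}) cannot be improved.

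Finally, Eq.~(\ref{shell}) establishes the mechanism proposed in Ref.~\cite{baym}, the depletion of low momentum states. For $k$ well above $k_c\sim a/\lambda^2$ and within the classical range, the occupation of every species, averaged over a momentum shell, falls below the ideal critical value by a fraction at least of order $(k_c/k)^2\ln(k/k_c)$. This holds throughout the normal phase, whether the transition that ends it is continuous or first order.

\begin{thebibliography}{99}
\bibitem{moments} Integration by parts gives $\langle|\phi|^p\phi\cdot\partial S/\partial\phi\rangle=(N+p)\langle|\phi|^p\rangle$ at each site. The quartic growth of $\phi\cdot\nabla V$, H\"older's inequality, and translation invariance then bound every moment of $\phi(x)$, and hence of $\bar\phi$, uniformly in $L$. By interpolation, all moments of $\bar\phi$ vanish in the limit if the second does. Here and in the main result $r$ may vary with $L$ within a bounded set.
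\end{thebibliography}

\end{document}
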